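\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Amp}{\mathcal{R}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\mult}[1]{\binom{|#1|}{#1}}

\title[Growth estimates with several couplings]{Growth estimates for Dyson--Schwinger equations with several couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Lipatov bound for the primitives of a Dyson--Schwinger system gives a Lipatov bound for its Green functions, for any number of couplings, arbitrary signs and general Mellin transforms. If the Mellin transforms have radius one, then the Borel radius at the couplings $g$ is at least $\inf_\tau\{|\tau|+\rho(\varphi_\tau(g))\}$. Here $\rho$ is the instanton radius, $\varphi_\tau$ is the one-loop renormalization group flow in complex time, and $\rho$ is read as $0$ at a Landau singularity. For geometric Mellin transforms we prove equality for nondegenerate nonnegative systems and for generic systems of arbitrary sign. With one coupling the formula is the $\min\{\rho,1/b_1\}$ of Kreimer and Yeats. With two it can be strictly smaller than both the instanton and the renormalon radius.
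\end{abstract}

\maketitle

\section{The set-up}

\subsection{Introduction}
The Dyson--Schwinger equations build the Green functions of a renormalizable theory out of primitive graphs. The perturbation series then has two sources of factorial growth. One is the growth of the primitives themselves, which is attributed to instantons. The other is the iteration of subdivergences, which produces renormalons.

Kreimer and Yeats \cite{KY} determined how the two combine when there is one coupling and every Mellin transform is a geometric series in one variable. Let $\rho$ be the Borel radius of the primitives and $b_1$ the one-loop coefficient of the $\beta$-function. For nonnegative systems they found that the anomalous dimensions have Borel radius $\min\{\rho,1/b_1\}$. For other signs they obtained the lower bound $\min\{\rho,1/|b_1|\}$ and left upper bounds open. The reduction to geometric series is developed in \cite{Ythesis}, where it is noted that it costs some control over the residues. For $\phi^4_4$ itself, a Lipatov bound and a lower bound by the first renormalon were proved by constructive methods \cite{MNRS,DFR}. More recently Borinsky, Dunne and Yeats \cite{BDY} analysed the large-order asymptotics for one Mellin transform which is the reciprocal of a polynomial, and Olson-Harris and Yeats \cite{OHY} gave combinatorial series solutions for several insertion places.

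These growth estimates all concern a single coupling. For several couplings the Hopf algebra and the renormalization group equation are understood \cite{Foissy,Kruger}, and Maiezza and Vasquez \cite{MV} have argued, on physical grounds, that renormalons can be located from the coupled one-loop flow. We know of no earlier theorem which gives the Borel radius in this setting.

In this paper we prove one. The instanton radius is now a function $\rho(g)$ on the space of couplings. The number $b_1$ becomes a vector field $V$ with flow $\varphi_\tau$, and $1/|b_1|$ becomes the distance $T(g)$ from $\tau=0$ to the nearest complex singularity of $\varphi_\tau(g)$. One might expect the radius to be $\min\{\rho(g),T(g)\}$. This is false. For Mellin transforms of radius $\sigma$, with $\sigma=1$ in the geometric case, the relevant quantity is
\begin{equation}\label{rhoV}
\rho_V(g)=\min\Big\{\sigma T(g),\ \inf_{|\tau|<T(g)}\big(\sigma|\tau|+\rho(\varphi_\tau(g))\big)\Big\}.
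\end{equation}
The reason is that $j$ one-loop insertions into a primitive take its $j$-th derivative along $V$. The instanton is therefore seen at the running couplings, at the price $\sigma|\tau|$.

Theorem \ref{lower} shows that the Borel radius is at least $\rho_V$. It allows complex coefficients, general Mellin transforms, infinitely many primitives and any fixed number of insertion places. For geometric Mellin transforms, Theorem \ref{positive} gives equality for nondegenerate nonnegative systems. Theorem \ref{generic} gives equality for generic systems with no condition on signs, and so supplies, generically, the upper bound missing from \cite{KY}. In Section \ref{mixed} we exhibit a nonnegative system with $\rho=T=1$ whose Borel radius is $3/4$.

As in \cite{KY}, the bound on the primitives is a hypothesis, and the results concern the equations in their Mellin transform form. We make no claim about summability. Our tools are classical: Cauchy majorants, shrinking domains as in the abstract Cauchy--Kovalevskaya theorem, and subharmonic functions. Following a characteristic flow in the Borel plane is familiar from singular perturbation theory; see for example \cite{Nik}.

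\subsection{Several couplings}
Let $\Amp$ be a finite set of amplitudes, let $g=(g_1,\dots,g_m)$ be the couplings, and let $x$ count loops. The Green functions $G^r(x,g,L)$, $r\in\Amp$, are power series in $x$ with constant term $1$. For $c\in\C^\Amp$ write $G^c=\prod_r(G^r)^{c_r}$, and write $1_r$ for the $r$-th unit vector. The $i$-th invariant charge is $g_iQ_i$, where $Q_i=G^{s_i}$ and $s_i=(s_{ir})\in\C^\Amp$.

Fix a number $E\geq1$ of insertion places and, for each $r$, vectors $c^r_1,\dots,c^r_E\in\C^\Amp$ with sum $1_r$. A primitive $p$ has an amplitude $r(p)$, a loop number $|p|\geq1$, multi-indices $\kappa_{p,1},\dots,\kappa_{p,E}\in\N^m$, and a Mellin transform
\[
F_p(z)=\frac{A_p(z)}{z_1+\dots+z_E},\qquad A_p(z)=\sum_{\alpha\in\N^E}a_{p,\alpha}z^\alpha .
\]
There are finitely many primitives of each loop number. The $e$-th place of $p$ receives the insertion
\[
H_{p,e}(L)=G^{c^{r(p)}_e}\,(g_1Q_1,\dots,g_mQ_m)^{\kappa_{p,e}},
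\]
and the Dyson--Schwinger equations are
\begin{equation}\label{DSE}
G^r=1-\sum_{r(p)=r}x^{|p|}\prod_{e=1}^EH_{p,e}(\partial_{z_e})\,
\big(e^{L(z_1+\dots+z_E)}-1\big)F_p(z)\Big|_{z=0}.
\end{equation}
They have a unique solution, whose coefficients are polynomials in $g$ and $L$.

\subsection{The recursion}
Take $E$ copies $g^{(1)},\dots,g^{(E)}$ of the couplings, and let $|_\Delta$ mean that all of them are set equal to $g$. Collect the primitives into the polynomials
\[
P^r_{k,\alpha}=\sum_{r(p)=r,\ |p|=k}a_{p,\alpha}\prod_e\big(g^{(e)}\big)^{\kappa_{p,e}} .
\]
Given series $\gamma^r=\sum_{n\geq1}\gamma^r_n(g)x^n$, put
\[
\xi_r=-\sum_is_{ir}g_i\partial_{g_i},\qquad \beta=\sum_r\gamma^r\xi_r,\qquad
D^r_e=\beta-c^r_e\cdot\gamma\quad\text{acting in }g^{(e)} .
\]
For fixed $r$ the $D^r_e$ commute, and each raises the order in $x$. Hence
\begin{equation}\label{rec}
\gamma^r=\sum_{k\geq1}\sum_{\alpha\in\N^E}x^k\,(D^r_1)^{\alpha_1}\cdots(D^r_E)^{\alpha_E}P^r_{k,\alpha}\Big|_\Delta
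\end{equation}
determines the polynomials $\gamma^r_n$ recursively. Note that $n$ is the loop order; our $\gamma^r$ is the $\gamma^r_1$ of \cite{KY}. The next statement is the renormalization group equation (compare \cite{Kruger,OHY}). We include a proof to fix conventions.

\begin{prop}\label{RGE}
If $\gamma$ solves \eqref{rec}, then $G^r=e^{L(\beta-\gamma^r)}1=1-\gamma^rL+\cdots$ solves \eqref{DSE}.
\end{prop}

\begin{proof}
Since $\beta$ is a derivation,
\[
e^{L(\beta-c\cdot\gamma)}f=\exp\Big(-\int_0^Le^{t\beta}(c\cdot\gamma)\,dt\Big)e^{L\beta}f=G^c\,e^{L\beta}f .
\]
From $\beta(g_if)=g_i(\beta-s_i\cdot\gamma)f$ we get $e^{L\beta}g_i=g_iQ_i$. Thus $H_{p,e}=e^{LD^r_e}(g^{(e)})^{\kappa_{p,e}}|_\Delta$ for $r=r(p)$. The $L$-derivative of the right side of \eqref{DSE} is
\[
-\sum_{r(p)=r}x^{|p|}\sum_\alpha a_{p,\alpha}\prod_e\partial_L^{\alpha_e}H_{p,e}(L).
\]
The Leibniz rule gives $(\sum_eD^r_ef)|_\Delta=(\beta-\gamma^r)(f|_\Delta)$. So by \eqref{rec} the last expression equals $-e^{L(\beta-\gamma^r)}\gamma^r=\partial_LG^r$. Both sides of \eqref{DSE} are $1$ at $L=0$.
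\end{proof}

Call the system \emph{geometric} if $E=1$, $A_p(z)=\res_p/(1-z)$ and $|\kappa_p|=|p|$ for all $p$. Then $P^r_{k,\alpha}=P^r_k$ is independent of $\alpha$ and homogeneous of degree $k$. With $P^r=\sum_kP^r_kx^k$, equation \eqref{rec} becomes
\begin{equation}\label{geo}
\gamma^r=P^r+(\beta-\gamma^r)\gamma^r .
\end{equation}
For $m=1$ this is the system studied in \cite{KY}.

\subsection{The radii}
For a scalar or vector series $f=\sum f_n(g)x^n$, the \emph{Borel radius} $\rad_gf$ is the supremum of all $R>0$ such that $|f_n|\leq C\,n!\,R^{-n}$ for all $n$ on some neighbourhood of $g$. It is a lower semicontinuous function of $g$.

Write $\mult{\alpha}=|\alpha|!/\alpha!$. Our hypothesis on the primitives involves a number $0<\sigma<\infty$, the Mellin radius, and a function $\rho:\C^m\to(0,\infty]$, the instanton radius.

\medskip
\noindent\textbf{Lipatov bound.} \emph{For every point $(g^{(1)},\dots,g^{(E)})$, every $0<\theta<\sigma$ and every $0<R<\min_e\rho(g^{(e)})$, there is a constant $C$ such that on a neighbourhood of that point}
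\begin{equation}\label{Lip}
|P^r_{k,\alpha}|\leq C\,k!\,R^{-k}\mult{\alpha}\theta^{-|\alpha|}\qquad\text{for all }r,k,\alpha .
\end{equation}

For a geometric system we always take $\sigma=1$ and $\rho(g)=\rad_gP$, and assume that this is positive. Finitely many primitives with $A_p$ holomorphic on $\sum_e|z_e|<\sigma$ satisfy \eqref{Lip} with $\rho=\infty$. To see this, apply Cauchy's estimate with radii proportional to $\alpha_e/|\alpha|$ and use
\begin{equation}\label{types}
\frac{|\alpha|^{|\alpha|}}{\alpha^\alpha}\leq(|\alpha|+1)^{E-1}\mult{\alpha}.
\end{equation}
This inequality holds because $\mult{\alpha}\alpha^\alpha$ is the largest term in the multinomial expansion of $(\alpha_1+\dots+\alpha_E)^{|\alpha|}$.

The one-loop $\beta$-function is the polynomial vector field
\[
V=\sum_r\gamma^r_1\xi_r,\qquad \gamma^r_1=P^r_{1,0}|_\Delta .
\]
Let $\varphi_\tau$ be its flow. Let $T(g)\in(0,\infty]$ be the radius of the largest disc about $0$ on which $\tau\mapsto\varphi_\tau(g)$ is holomorphic. This completes the definition \eqref{rhoV} of $\rho_V$.

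With one coupling, $V=b_1g^2\partial_g$ and $\rho(g)=\rho/|g|$, we have $\rho(\varphi_\tau(1))=\rho\,|1-b_1\tau|$. For given $|\tau|$ the least value of this is $\rho(1-|b_1||\tau|)$, which is linear in $|\tau|$. The infimum in \eqref{rhoV} is therefore taken at an end of the interval, and $\rho_V(1)=\min\{\rho,\sigma/|b_1|\}$.

\section{The growth of $\gamma$}

\subsection{Majorants along the flow}
Fix $g^0\in\C^m$ and $0<R<\rho_V(g^0)$. Choose $a$, $a'$ and $0<\theta<\sigma$ with
\[
R<\sigma a<\sigma a'<\rho_V(g^0),\qquad q:=\frac{R}{a\theta}<1 .
\]
Then $a'<T(g^0)$. For $0<\epsilon\leq\delta$ let $B_\epsilon$ be the closed polydisc of radius $\delta+\epsilon$ about $g^0$. If $\delta$ is small, $\varphi_\tau(y)$ is holomorphic in $(\tau,y)$ near $\{|\tau|\leq a'\}\times B_\delta$. Its Jacobian matrix $J$ with respect to $y$ is invertible there, since it solves a linear differential equation with $J=I$ at $\tau=0$. Constants $C$ may depend on these choices but never on a loop order.

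Let $V_e$ denote $V$ acting in $g^{(e)}$, and let $V^\alpha=\prod_eV_e^{\alpha_e}$. For a polynomial $h$ on $(\C^m)^E$, the coefficient of $\tau^\alpha$ in $h(\varphi_{\tau_1}(y_1),\dots,\varphi_{\tau_E}(y_E))$ is $V^\alpha h(y)/\alpha!$. For a family $f$ of such polynomials define
\[
[f]_\epsilon(t)=\sum_{\alpha\in\N^E}\frac{t^{|\alpha|}}{\alpha!}\,\sup_{h\in f}\ \sup_{B_\epsilon^E}|V^\alpha h| .
\]
For $n\geq1$ let $\|f\|_{n,\epsilon}$ be the least $M\in[0,\infty]$ such that
\[
[f]_\epsilon(t)\ll M(1-t/a)^{-n},
\]
where $\ll$ is the coefficientwise order. It is nondecreasing in $\epsilon$ and subadditive under memberwise sums. It bounds every member of $f$ on $B_\epsilon^E$.

\begin{lemma}\label{norms}
\begin{enumerate}
\item For a polynomial $h$, $\|hf\|_{l+n,\epsilon}\leq\|h\|_{l,\epsilon}\|f\|_{n,\epsilon}$.
\item If every member of $f'$ has the form $\sum_eV_eh_e$ with all $h_e\in f$, then $\|f'\|_{n+1,\epsilon}\leq(n/a)\|f\|_{n,\epsilon}$.
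\item If $\xi$ is a fixed polynomial vector field acting in $g^{(e)}$ and $\epsilon'<\epsilon$, then $\|\xi f\|_{n,\epsilon'}\leq C(\epsilon-\epsilon')^{-1}\|f\|_{n,\epsilon}$.
\item If $h\in f$ and $h|_\Delta$ is regarded as a function of one copy $g^{(e)}$, then $\|h|_\Delta\|_{n,\epsilon}\leq\|f\|_{n,\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Leibniz rule gives $[hf]_\epsilon\ll[h]_\epsilon[f]_\epsilon$, hence (1). For (2), $[f']_\epsilon\ll\frac{d}{dt}[f]_\epsilon$. For (4), use $V^i(h|_\Delta)/i!=\sum_{|\alpha|=i}(V^\alpha h)|_\Delta/\alpha!$.

For (3), let $h\in f$ and $\Phi(\tau,y)=(\varphi_{\tau_1}(y_1),\dots,\varphi_{\tau_E}(y_E))$. By the chain rule
\[
(\xi h)\circ\Phi=w(\tau_e,y_e)\cdot\partial_{y_e}(h\circ\Phi),\qquad w=J^{-1}(\xi\circ\varphi).
\]
The vector $w$ is holomorphic and bounded for $|\tau_e|\leq a'$, $y_e\in B_\delta$. Cauchy's estimates, in $\tau_e$ for $w$ and in $y_e$ for $h\circ\Phi$, give
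\[
[\xi f]_{\epsilon'}\ll C(\epsilon-\epsilon')^{-1}(1-t/a')^{-1}[f]_\epsilon .
\]
Finally $(1-t/a')^{-1}(1-t/a)^{-n}\ll(1-a/a')^{-1}(1-t/a)^{-n}$, because $\binom{n+i-1}{i}$ is nondecreasing in $i$.
\end{proof}

Part (2) loses no constant, and this is what makes the final radius sharp. The definition of $\rho_V$ is used in the next lemma. Let $\pi_k$ be the family with members
\[
\pi_k^{r,\alpha}=\theta^{|\alpha|}\mult{\alpha}^{-1}P^r_{k,\alpha},\qquad r\in\Amp,\ \alpha\in\N^E .
\]

\begin{lemma}\label{prims}
If $\delta$ is small enough, then $\|\pi_k\|_{k,\delta}\leq C\,(k-1)!\,(\sigma a)^{-k}$ for all $k$.
\end{lemma}

\begin{proof}
Write $|\tau|=\max_e|\tau_e|$. If $|\tau|\leq a'$ then $\sigma(a'-|\tau|)<\min_e\rho(\varphi_{\tau_e}(g^0))$, because $\sigma a'<\rho_V(g^0)$. Apply \eqref{Lip} at the point $(\varphi_{\tau_e}(g^0))_e$, with a radius strictly between these two numbers. Finitely many of the resulting neighbourhoods suffice for the compact set $|\tau|\leq a'$. After decreasing $\delta$ we obtain
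\[
|h\circ\Phi(\tau,y)|\leq C\,k!\,\big(\sigma(a'-|\tau|)\big)^{-k}\qquad(h\in\pi_k,\ |\tau|<a',\ y\in B_\delta^E),
\]
with $\Phi$ as in the previous proof.

For $|\alpha|=i$, use Cauchy's estimate on the polydisc of radius $a'i/(i+k)$, and then \eqref{types}. On $B_\delta^E$ this gives
\[
\frac{|V^\alpha h|}{\alpha!}\leq\frac{C\,k!}{(\sigma a')^{k}a'^{\,i}}\,\frac{(i+k)^{i+k}}{i^ik^k}
\leq\frac{C\,(k+1)!\,(i+1)^2}{(\sigma a')^{k}a'^{\,i}}\binom{k+i-1}{i}.
\]
There are at most $(i+1)^E$ such $\alpha$. The lemma follows since $(i+1)^{E+2}(a/a')^i$ and $k(k+1)(a/a')^k$ are bounded.
\end{proof}

\subsection{Bounding the radius}
To control the nonlinear terms we need two elementary facts.

\begin{lemma}\label{beta}
Let $l,j\geq1$, $n=l+j$, $i=\min\{l,j\}$ and $\omega=(l-1)!\,(j-1)!/(n-1)!$. Then $\omega\leq16\,i\,2^{-i}n^{-1/2}$. If $l\geq2$, the same bound holds for $j^{3/2}\omega$.
\end{lemma}

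\begin{proof}
If $i=1$ then $\omega=1/(n-1)$, and $l\geq2$ forces $j=1$. If $i\geq2$ then
\[
\omega=\frac{n}{lj}\binom ni^{-1}\leq\frac2i\binom ni^{-1},\qquad
\binom ni=\frac{n(n-1)}{i(i-1)}\binom{n-2}{i-2}\geq\frac{n(n-1)}{i(i-1)}\,2^{i-2}.
\]
Hence $n^{3/2}\omega\leq16\,i\,2^{-i}n^{-1/2}$.
\end{proof}

\begin{lemma}\label{scalar}
Let $0\leq q<1$, $W_0=0$, and let $W_n\geq0$ satisfy
\begin{equation}\label{W}
W_n\leq C+qW_{n-1}+\frac{C}{\sqrt n}\sum_{1\leq i\leq n/2}i\,2^{-i}\,W_iW_{n-i}\qquad(n\geq1).
\end{equation}
Then the sequence $W_n$ is bounded.
\end{lemma}

\begin{proof}
The $W_n$ are dominated by the coefficients of the solution $w(t)$, $w(0)=0$, of $w=Ct/(1-t)+tw+Cw^2$. This solution is holomorphic at $0$. So $W_n\leq MK^n$ for some $M$ and some $K\geq1$.

Given such a bound, put $K'=\max\{1,2K/3\}$ and $W'_n=W_n/K'^{\,n}$. Then $W_i'\leq M(3/2)^i$. Since $\sum_ii(3/4)^i=12$, inequality \eqref{W} gives
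\[
W'_n\leq C+\big(q+12\,CM\,n^{-1/2}\big)\max_{j<n}W'_j .
\]
For large $n$ the bracket is at most $(1+q)/2<1$, so $W'_n$ is bounded. We may thus replace $K$ by $K'$. After finitely many such steps $K=1$.
\end{proof}

We now write \eqref{rec} as a quadratic recursion. Define
\[
v^{r,\alpha}=\theta^{|\alpha|}\sum_{k\geq1}\sum_{\nu\in\N^E}x^k\mult{\nu}\mult{\alpha+\nu}^{-1}
\prod_e(D^r_e)^{\nu_e}\,P^r_{k,\alpha+\nu}.
\]
Then $\gamma^r=v^{r,0}|_\Delta$. Pascal's rule for multinomial coefficients gives
\[
v^{r,\alpha}=\sum_kx^k\pi_k^{r,\alpha}+\theta^{-1}\sum_eD^r_e\,v^{r,\alpha+1_e}.
\]
Let $v_n$ be the family of the coefficients $v_n^{r,\alpha}$ of $x^n$, so that $v_0=0$. Explicitly,
\begin{multline}\label{vn}
v_n^{r,\alpha}=\pi_n^{r,\alpha}+\theta^{-1}\sum_eV_e\,v_{n-1}^{r,\alpha+1_e}
-\theta^{-1}\sum_e\sum_{l=1}^{n-1}(c^r_e\cdot\gamma_l)\,v_{n-l}^{r,\alpha+1_e}\\
+\theta^{-1}\sum_e\sum_{l=2}^{n-1}\sum_{r'}\gamma^{r'}_l\,\xi_{r'}\,v_{n-l}^{r,\alpha+1_e},
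\end{multline}
where in the $e$-th summand $\gamma_l$ and $\xi_{r'}$ refer to $g^{(e)}$. The last sum starts at $l=2$, since its one-loop term is the term in $V_e$.

\begin{thm}\label{lower}
Assume the Lipatov bound \eqref{Lip}. Then for all $g\in\C^m$, $r\in\Amp$ and $L\in\C$,
\[
\rad_g\gamma^r\geq\rho_V(g),\qquad\rad_gG^r(\cdot,\cdot,L)\geq\rho_V(g).
\]
\end{thm}

\begin{proof}
Keep the notation above. Put $\epsilon_n=\delta n^{-1/2}$, so that $\epsilon_j-\epsilon_{j+1}\geq\delta j^{-3/2}/6$. Set $W_0=0$ and
\[
W_n=\frac{R^n}{(n-1)!}\,\|v_n\|_{n,\epsilon_n}.
\]
We estimate the contributions of the four terms of \eqref{vn} to $W_n$.

The first contributes at most $C$, by Lemma \ref{prims} and $R<\sigma a$. The second contributes at most $qW_{n-1}$, by Lemma \ref{norms}(2). For the other two, write $j=n-l$ and take $\omega$ as in Lemma \ref{beta}. By Lemma \ref{norms}(4), $\|\gamma^{r'}_l\|_{l,\epsilon_n}\leq\|v_l\|_{l,\epsilon_l}$. By Lemma \ref{norms}(1), the $l$-th summand of the third term contributes at most $C\omega W_lW_j$. By Lemma \ref{norms}(3),
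\[
\|\xi_{r'}v_j\|_{j,\epsilon_n}\leq\|\xi_{r'}v_j\|_{j,\epsilon_{j+1}}\leq Cj^{3/2}\|v_j\|_{j,\epsilon_j}.
\]
So the $l$-th summand of the fourth term, where $l\geq2$, contributes at most $Cj^{3/2}\omega W_lW_j$.

By Lemma \ref{beta} these estimates add up to \eqref{W}. In particular each $W_n$ is finite, and by Lemma \ref{scalar} the $W_n$ are bounded. Hence $|\gamma^r_n|\leq C(n-1)!\,R^{-n}$ on the polydisc of radius $\delta$ about $g^0$. As $R<\rho_V(g^0)$ was arbitrary, the first claim follows.

For the second, give a series $h=\sum_{n\geq1}h_n(g)x^n$ the norm $\sup_nR^n\|h_n\|_{n,\epsilon_n}/(n-1)!$, viewing $h_n$ as a function of $g^{(1)}$. The series $\gamma^r$ has finite norm. The estimates just made, with $W_l$ bounded, show that $\beta-\gamma^r$ is a bounded operator for this norm. By Proposition \ref{RGE},
\[
G^r-1=-\sum_{j\geq1}\frac{L^j}{j!}(\beta-\gamma^r)^{j-1}\gamma^r ,
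\]
which therefore has finite norm for every $L$.
\end{proof}

\subsection{Nonnegative systems}
Consider a geometric system. The insertion into a primitive $p$ is $g^{\kappa_p}G^{-\mu_p}$, where
\[
\mu_p=-1_{r(p)}-\sum_i\kappa_{p,i}\,s_i .
\]
Call the system \emph{nonnegative} if all $s_{ir}\leq0$, all $\res_p>0$, and all components of all $\mu_p$ are nonnegative. Call it \emph{nondegenerate} if, in addition, for each $r'\in\Amp$ there is a $p$ with $\mu_{p,r'}>0$. This says that every Green function is inserted somewhere.

Some such condition is needed even for one coupling. With one amplitude, $s=-1$ and a single one-loop primitive, \eqref{geo} has the solution $\gamma=xP_1$ although $b_1>0$. This case must also be excluded from the exact formula of \cite{KY}.

\begin{lemma}\label{cone}
For a nonnegative system, every $\gamma^r_n$ has nonnegative coefficients. Moreover, for every $g\in(0,\infty)^m$, $k\geq1$ and $j\geq0$,
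\[
0\leq(V-\gamma^r_1)^jP^r_k(g)\leq\gamma^r_{k+j}(g).
\]
\end{lemma}

\begin{proof}
Let $\mathcal K^r$ be the cone generated by the monomials $g^\kappa$ for which the vector $\mu=-1_r-\sum_i\kappa_is_i$ is nonnegative. It contains $P^r_k$. Since $s_{ir}\leq0$, it is stable under multiplication by polynomials with nonnegative coefficients. For such a monomial, $(\beta-\gamma^r)g^\kappa=(\mu\cdot\gamma)g^\kappa$. Induction on $n$ in \eqref{geo} now shows that $\gamma^r_n\in\mathcal K^r$, and that each coefficient of $\beta-\gamma^r$ in $x$ maps $\mathcal K^r$ to itself. The first coefficient is $V-\gamma^r_1$. So the expansion of $\gamma^r=\sum_j(\beta-\gamma^r)^jP^r$ has all its terms in $\mathcal K^r$, and $(V-\gamma^r_1)^jP^r_k$ is one of them.
\end{proof}

\begin{thm}\label{positive}
For a nondegenerate nonnegative system and $g\in(0,\infty)^m$, the vector series $\sum_n\gamma_n(g)x^n/n!$ has radius of convergence exactly
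\begin{equation}\label{real}
\rho_V(g)=\min\Big\{T(g),\ \inf_{0\leq t<T(g)}\big(t+\rho(\varphi_t(g))\big)\Big\}.
\end{equation}
\end{thm}

\begin{proof}
Since $P^r_k$ is homogeneous with nonnegative coefficients, $|y_i|\leq(1+\epsilon)y^+_i$ for all $i$ implies $|P^r_k(y)|\leq(1+\epsilon)^kP^r_k(y^+)$. Thus at a point $y^+$ with positive coordinates, $\rho(y^+)$ is the radius of convergence of $\sum P_k(y^+)x^k/k!$. Also $\rho(y)\geq\rho(y^+)$ whenever $|y_i|\leq y_i^+$ for all $i$. As $V$ has nonnegative coefficients, so has the Taylor series of $\varphi_\tau(g)$. Hence $\rho(\varphi_\tau(g))\geq\rho(\varphi_{|\tau|}(g))$, which proves the identity \eqref{real}. By Theorem \ref{lower} the radius is at least this number.

Conversely, suppose that $\gamma^r_n(g)\leq C\,n!\,R^{-n}$ for all $r$ and $n$. Write $T=T(g)$, and for $|\tau|<T$ put
\[
Y^r(\tau)=\exp\Big(-\int_0^\tau\gamma^r_1(\varphi_t(g))\,dt\Big).
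\]
The $i$-th coordinate of $\varphi_\tau(g)$ is $g_iY(\tau)^{s_i}$. The $j$-th derivative of $Y^r(\tau)P^r_k(\varphi_\tau(g))$ at $0$ is $(V-\gamma^r_1)^jP^r_k(g)$. So for $0\leq t<\min\{T,R\}$, Lemma \ref{cone} gives
\begin{equation}\label{transport}
Y^r(t)\,P^r_k(\varphi_t(g))\leq C\sum_{j\geq0}\frac{(k+j)!}{R^{k+j}}\frac{t^j}{j!}=\frac{C\,R\,k!}{(R-t)^{k+1}} .
\end{equation}
Therefore $R\leq t+\rho(\varphi_t(g))$ for these $t$, and trivially so for $R\leq t<T$.

It remains to show $R\leq T$. Suppose $T<R$. The left side of \eqref{transport} is a sum of positive terms $\res_pg^{\kappa_p}Y(t)^{-\mu_p}$, so each of them is bounded on $[0,T)$. There $0<Y^{r'}\leq1$ for all $r'$, so nondegeneracy bounds every $Y^{r'}$ away from $0$. Then $\varphi_t(g)$ is bounded on $[0,T)$, and hence $\varphi_\tau(g)$ is bounded on $|\tau|<T$. A bounded solution of a polynomial differential equation extends to a larger disc. This contradicts the definition of $T$.
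\end{proof}

If $r(p)=r$, the proof of Lemma \ref{cone} also shows that $\gamma^r$ dominates $\res_p\mu_{p,r'}x^{|p|}g^{\kappa_p}\gamma^{r'}$. So when the directed graph with an edge $r(p)\to r'$ for each $\mu_{p,r'}>0$ is strongly connected, each component $\gamma^r$ separately has the radius \eqref{real}.

\subsection{Systems with arbitrary signs}
Now let a geometric system have arbitrary complex $s_{ir}$ and residues. One upper bound is immediate. By \eqref{geo}, $P$ is a polynomial in $g$, $\gamma$ and the first derivatives of $\gamma$. Derivatives do not decrease $\rad_g$, by Cauchy's estimate, and neither do products, since $\sum_ll!\,(n-l)!\leq C\,n!$. Thus
\[
\rho_V(g)\leq\rad_g\gamma\leq\rho(g).
\]
The left inequality can be strict, since any $\gamma$ with $\gamma_n$ homogeneous of degree $n$ solves \eqref{geo} for a suitable $P$. We show that this is exceptional.

Fix $s$ and $P$, and hence $V$ and $\rho$. Let $\mathcal P$ be the complex affine space of all $P'$ such that $P'_1=P_1$, each $P'_k$ is homogeneous of degree $k$, and $\rad_gP'\geq\rho(g)$ for all $g$. Theorem \ref{lower} gives the lower bound $\rho_V$ for every member of $\mathcal P$. Call $P'$ \emph{extremal} if its solution has Borel radius exactly $\rho_V(g)$ at every $g\in\C^m$.

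We use three facts from potential theory \cite[Chapters 2 and 3]{Ransford}, allowing $-\infty$ as a subharmonic function.
\begin{itemize}
\item If subharmonic functions $u_n$ are locally uniformly bounded above, then the upper semicontinuous regularization of $\limsup u_n$ is subharmonic, and it equals $\limsup u_n$ outside a polar set.
\item A subharmonic function on $\C$ which is bounded above is constant.
\item A countable union of Borel polar sets is polar, and has Lebesgue measure zero.
\end{itemize}
Below, $B$ runs over the countably many closed polydiscs with rational centres and radii, and $|\cdot|_B$ is the maximum over $B$ and over components.

\begin{lemma}\label{lines}
Let $\gamma(\lambda)$ be the solution along a complex line $P'+\lambda H$ in $\mathcal P$. There is a function $R_*$ on $\C^m$ such that $\rad\gamma(\lambda)\geq R_*$ for all $\lambda$, with equality on all of $\C^m$ for $\lambda$ outside a polar set. If $\gamma(0)$ is a polynomial in $x$, then also $\rad\partial_\lambda\gamma(0)\geq R_*$.
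\end{lemma}

\begin{proof}
The $\gamma_n(\lambda)$ are polynomials in $\lambda$, so
\[
u_{B,n}(\lambda)=\frac1n\log\frac{|\gamma_n(\lambda)|_B}{n!}
\]
is subharmonic. Since $\rho$ is positive and lower semicontinuous, $\rho_V$ has a positive lower bound $2R$ on $B$. Apply Theorem \ref{lower} with $\lambda$ adjoined as a further coupling with $s=0$. By compactness, $|\gamma_n(\lambda)|_B\leq C\,n!\,R^{-n}$ locally uniformly in $\lambda$, with $R$ independent of $\lambda$.

Hence the $u_{B,n}$ are locally uniformly bounded above, and $u_B=\limsup_nu_{B,n}\leq-\log R$ on $\C$. By the facts above there is a constant $c_B\in[-\infty,\infty)$ with $u_B\leq c_B$ everywhere and $u_B=c_B$ outside a polar set. Now $\rad_g\gamma(\lambda)=\sup_Be^{-u_B(\lambda)}$, taken over the $B$ containing $g$ in their interior. So $R_*(g)=\sup_Be^{-c_B}$, over the same $B$, has the first two properties.

If $\gamma_n(0)=0$, then $\log|\gamma_n(\lambda)/\lambda|_B$ is subharmonic. So $\log|\partial_\lambda\gamma_n(0)|_B$ is at most the mean of $\log|\gamma_n(\lambda)|_B$ over $|\lambda|=1$. Fatou's lemma then gives $\limsup\frac1n\log(|\partial_\lambda\gamma_n(0)|_B/n!)\leq c_B$, which is the last claim.
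\end{proof}

The series $\gamma=xP_1$ solves \eqref{geo} for the member $P^0$ of $\mathcal P$ with components
\[
P^{0,r}=xP^r_1-x^2(V-P^r_1)P^r_1 .
\]
Along a line $P^0+\lambda H$, the derivative $\eta=\partial_\lambda\gamma(0)$ satisfies $\eta=H+x(V+M)\eta$, where $M$ is the matrix with entries $M_{rr'}=\xi_{r'}P^r_1-2\delta_{rr'}P^r_1$. Hence
\begin{equation}\label{eta}
\eta_n=\sum_{k=2}^n(V+M)^{n-k}H_k .
\end{equation}

\begin{lemma}\label{random}
There is an $H$ with $P^0+H\in\mathcal P$ for which $\rad_g\eta\leq\rho_V(g)$ for all $g$.
\end{lemma}

\begin{proof}
For $k\geq2$ let $\mathcal F_k$ be the finite set consisting of the vector $P_k$ and the vectors $g_i^k1_r$, for all $i$ and $r$. Put $H_k=\sum_{f\in\mathcal F_k}\zeta_{k,f}f$, with the $\zeta_{k,f}$ independent and uniformly distributed in the unit disc. Every outcome has $\rad H\geq\rho$. Let
\[
N_{B,n}=\max\big\{|(V+M)^{n-k}f|_B\ :\ 2\leq k\leq n,\ f\in\mathcal F_k\big\}.
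\]
Choose $k$, $f$, a point and a component attaining this maximum, and condition on all the random variables except $\zeta_{k,f}$. By \eqref{eta}, the event $|\eta_n|_B<N_{B,n}/n$ confines $\zeta_{k,f}$ to a disc of radius $1/n$. So it has probability at most $n^{-2}$. By the Borel--Cantelli lemma we can fix $H$ such that, for every $B$, $N_{B,n}\leq n|\eta_n|_B$ for all large $n$.

Suppose $0<R<\rad_g\eta$. Then $N_{B,n}\leq C\,n!\,R^{-n}$ for all $n\geq 2$, for some $B$ containing $g$ in its interior. For $y\in B$ let $Y(\tau)$ be the matrix solution of $Y'=Y\,M(\varphi_\tau(y))$, $Y(0)=I$. The $j$-th derivative of $Y(\tau)f(\varphi_\tau(y))$ at $0$ is $(V+M)^jf(y)$. So for $f\in\mathcal F_k$ this germ extends holomorphically to $|\tau|<R$, and as in \eqref{transport},
\begin{equation}\label{ext}
|Y(\tau)f(\varphi_\tau(y))|\leq\frac{C\,R\,k!}{(R-|\tau|)^{k+1}} .
\end{equation}

First take $f=g_i^k1_r$. Writing $\psi$ for the $i$-th coordinate of $\varphi_\tau(y)$, we find that $Y_{rr}\psi^k$ is holomorphic on $|\tau|<R$ for every $k\geq2$. Since $Y_{rr}(0)=1$, either $\psi$ vanishes identically or it is the meromorphic function $Y_{rr}\psi^3/(Y_{rr}\psi^2)$. It has no pole, since a pole would survive in $(Y_{rr}\psi^2)\psi^{k-2}$ for large $k$. Thus $T(y)\geq R$, and so $Y$ is holomorphic and invertible on $|\tau|<R$.

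Now take $f=P_k$ and fix $|\tau|<R$. The map $\varphi_\tau$ sends small neighbourhoods of $g$ onto neighbourhoods of $\varphi_\tau(g)$, and $Y(\tau)^{-1}$ is bounded for $y$ near $g$. So \eqref{ext} gives $\rho(\varphi_\tau(g))\geq R-|\tau|$. Together with $T(g)\geq R$, this says $\rho_V(g)\geq R$.
\end{proof}

\begin{thm}\label{generic}
For every geometric system, the space $\mathcal P$ contains an extremal member. On any complex line in $\mathcal P$ through an extremal member, all points outside a polar set are extremal.
\end{thm}

\begin{proof}
On the line $P^0+\lambda H$ given by Lemma \ref{random}, Lemma \ref{lines} yields $R_*\leq\rad\eta\leq\rho_V$. On a line through an extremal member it yields $R_*\leq\rho_V$ directly. In both cases $\rad\gamma(\lambda)=R_*\leq\rho_V$ outside a polar set, and Theorem \ref{lower} gives the reverse inequality.
\end{proof}

In particular, if $P^*$ is extremal then so is $P+\lambda(P^*-P)$ for almost every $\lambda$, however small. No lower bound in terms of $s$, $P_1$ and a lower bound $\rho$ for the instanton radius can improve on $\rho_V$. For one coupling the theorem says that $\min\{\rho,1/|b_1|\}$ is the exact generic radius, whatever the signs.

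\section{Applications of the growth of $\gamma$}

\subsection{A mixed singularity}\label{mixed}
Take one amplitude and two couplings, with $s_1=-1$, $s_2=-2$ and
\[
P=xg_1+\sum_{k\geq2}k!\,x^kg_2^k .
\]
This system is nonnegative and nondegenerate. Here $V=g_1^2\partial_{g_1}+2g_1g_2\partial_{g_2}$, so
\[
\varphi_t(g)=\Big(\frac{g_1}{1-g_1t},\ \frac{g_2}{(1-g_1t)^2}\Big).
\]
For positive couplings $T=1/g_1$, $\rho=1/g_2$ and $\rho(\varphi_t(g))=\rho\,(1-t/T)^2$. By Theorem \ref{positive} the Borel radius is
\[
\rho\quad\text{if }\rho\leq T/2,\qquad\qquad T-\frac{T^2}{4\rho}\quad\text{if }\rho>T/2 .
\]
In the second range it is strictly less than both $\rho$ and $T$. The nearest singularity is then neither the instanton nor the renormalon.

At $g=(1,1)$ the radius is $3/4$, and the responsible terms can be seen directly. Lemma \ref{cone} with $j=2k$ gives $\gamma_{3k}(1,1)\geq k!\,(4k-2)!/(2k-2)!$, which by Stirling's formula is $(3k)!\,(4/3)^{3k+o(k)}$. In these terms a third of the loops belong to one large primitive, and the rest are one-loop insertions.

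\subsection{Gauge, Yukawa and quartic couplings}
Let $16\pi^2g_1$ and $16\pi^2g_2$ be the squares of the strong coupling and the top Yukawa coupling. Their standard one-loop field is
\[
V=-7g_1^2\partial_{g_1}+g_2\big(\tfrac92g_2-8g_1\big)\partial_{g_2}.
\]
Along the flow, $g_1$ is divided by $1+7g_1\tau$, and $g_1/g_2-\frac92$ is multiplied by $(1+7g_1\tau)^{1/7}$. For positive couplings this gives $T=1/(7g_1)$ when $g_2\leq2g_1/9$, and otherwise
\[
T=\frac1{7g_1}\min\Big\{1,\ \Big(1-\frac{2g_1}{9g_2}\Big)^{-7}-1\Big\}.
\]
A system with this one-loop field, finitely many primitives and Mellin radius $\sigma$ has Borel radius at least $\sigma T$. Thus for large $g_2/g_1$ the bound comes from the Yukawa Landau pole, and not from the gauge coefficient.

A quartic coupling can be generated by the others, so that $\beta g_i$ is not divisible by $g_i$. The estimate for $\gamma$ in Theorem \ref{lower} covers this too, because its proof uses only that the $\xi_r$ in \eqref{rec} are polynomial vector fields and that the $c^r_e$ are constant. Suppose $E=1$ and that each $g_i$ has its own vertex amplitude $r_i$, with $s_{jr_i}=\delta_{ij}$. Allow $P^{r_i}_{k,\alpha}$ a simple pole in $g_i$, and take $g_i\gamma^{r_i}$ as the unknown. Then $\xi_{r_i}$ is replaced by $-\partial_{g_i}$, the data become the polynomials $g_iP^{r_i}_{k,\alpha}$, and
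\[
g_i(\beta-\gamma^{r_i})g_i^{-1}=\beta+\sum_{r\notin\{r_1,\dots,r_m\}}s_{ir}\gamma^r .
\]
The recursion again has the form \eqref{rec}.

\subsection{Systems without an invariant charge}
The theorem also applies to equations in $x$ alone which have no invariant charge. Consider \eqref{DSE} with finitely many primitives and arbitrary insertions $H_{p,e}=G^{\nu_{p,e}}$, $\nu_{p,e}\in\C^\Amp$, as in \cite{OHY}. Assume that each $A_p$ is holomorphic on $\sum_e|z_e|<\sigma$.

Take $c^r_1=1_r$ and $c^r_e=0$ for $e>1$. Introduce one coupling for each pair $(p,e)$, with $s_{(p,e)}=\nu_{p,e}-c^{r(p)}_e$, and let $\kappa_{p,e}$ be the corresponding unit vector. The original system is recovered at $g=(1,\dots,1)$. There the flow has coordinates $Y(\tau)^{s_{(p,e)}}$, where $Y$ solves the leading log equations
\[
\frac{dY^r}{d\tau}=-\sum_{r(p)=r,\ |p|=1}A_p(0)\,Y^{\sum_e\nu_{p,e}},\qquad Y^r(0)=1 .
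\]
If all the $Y^r$ are holomorphic and nonzero on $|\tau|<t_0$, then $T\geq t_0$. Theorem \ref{lower} with $\rho=\infty$ shows that every Green function has Borel radius at least $\sigma t_0$.

Two questions remain open here. We have assumed that the number of insertion places is bounded, while in a full theory it grows with the loop number. We have also proved equality only for geometric Mellin transforms.

\end{document}
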